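\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calg}{\mathrm{CAlg}(\mathrm{PrSt}_\infty)}
\newcommand{\sch}{\mathrm{Sch}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\smcomp}{\mathrm{SmComp}}
\newcommand{\smproj}{\mathrm{SmProj}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\pair}{\mathrm{Pair}}
\newcommand{\sixff}{\mathrm{6FF}^{\mathrm{loc}}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\BF}{\mathrm{BF}}
\DeclareMathOperator{\Fun}{Fun}
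\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}

\title{Six-functor formalisms from smooth complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijper showed that, in characteristic zero, a local six-functor formalism on varieties is determined by its restriction to smooth complete varieties, and left open which functors occur as such restrictions. We answer this question over every field. They are the functors whose direct images preserve colimits, satisfy the projection formula and transverse base change, and are fully faithful for closed immersions, and which have descent for smooth blowups. Over a quasi-compact quasi-separated base scheme, the same description in terms of smooth projective schemes holds if and only if the base has the resolution property. In particular it holds over every commutative ring. No form of resolution of singularities is assumed.
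\end{abstract}

\tableofcontents

\section{Introduction}

A six-functor formalism $D$ on a category of schemes consists of closed symmetric monoidal $\infty$-categories $D(X)$ and adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$, subject to base change and the projection formula. Following Kuijper \cite{Kui}, we call $D$ \textit{local} if it takes values in presentable stable $\infty$-categories, has $p_!\simeq p_*$ for proper morphisms and $j^!\simeq j^*$ for open immersions, and turns each closed subscheme $Z\subseteq X$ into a recollement
$$D(Z)\longrightarrow D(X)\longrightarrow D(X\setminus Z).$$
Stable motivic homotopy theory is an example. We write $\sixff_S$ for the $\infty$-category of local six-functor formalisms on separated, finitely presented schemes over a base $S$.

In this article we describe $\sixff_S$ in terms of the inverse image functors between smooth proper $S$-schemes alone.

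\subsection{Various approaches to reconstructing six-functor formalisms}

Dauser and Kuijper \cite{DK} prove that a six-functor formalism with the above behaviour on proper morphisms and open immersions can be recovered from its inverse images and tensor products. Cnossen, Lenz and Linskens \cite{CLL} give an $(\infty,2)$-categorical version. These results reduce the number of operations, but keep all schemes.

Kuijper reduces the number of schemes. By \cite[Theorem 3]{Kui}, local six-functor formalisms on varieties are equivalent to functors on complete varieties that satisfy a Beck--Chevalley condition and descent for abstract blowups. By \cite[Theorem 4]{Kui}, in characteristic zero they embed into the analogous category of functors on smooth complete varieties. The image of this embedding is left undetermined, and the last remark of \cite{Kui} expects the evident necessary conditions to be insufficient, because smooth varieties have few fiber products.

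Like the extension theorems of Guill\'en and Navarro Aznar \cite{GN} and of Bittner \cite{Bit}, that embedding comes from covering a singular variety by smooth ones. Resolution of singularities over perfect fields of positive characteristic has recently been announced (see \cite{Tia}, and \cite{PS} for large characteristic). We do not use it, and it would not suffice here. Over an imperfect field, for instance, the spectrum of a nontrivial purely inseparable extension receives no morphism from a nonempty smooth variety.

A different way to generate six-functor formalisms from little data is through ring stacks, see \cite{Sch} and \cite{Aok}. That approach starts from the affine line, whereas our input involves only proper schemes.

\subsection{Motivation and main results}

Let $\Sm$ be the category $\smcomp_k$ of smooth complete varieties over a field $k$, or the category $\smproj_S$ of smooth projective schemes over a quasi-compact quasi-separated (qcqs) scheme $S$. A square in $\Sm$ is \textit{transverse} if it is a Tor-independent cartesian square of schemes. For a closed immersion $i:Z\to X$ in $\Sm$, the blowup $\tilde X$ and the exceptional divisor $E$ form a \textit{blowup square}
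\begin{equation}\label{eq:blowup}
\begin{tikzcd}
E \arrow[r,"i'"] \arrow[d] & \tilde X \arrow[d,"\pi"]\\
Z \arrow[r,"i"] & X.
\end{tikzcd}
\end{equation}
Let $\calg$ be the $\infty$-category of presentably symmetric monoidal stable $\infty$-categories and colimit-preserving symmetric monoidal functors.

\begin{defn}\label{defn:BF}
A \textit{blowup formalism} on $\Sm$ is a functor $F:\Sm^\op\to\calg$ with the following properties, where $f_*$ denotes the right adjoint of $f^*=F(f)$.
\begin{enumerate}[label=(B\arabic*)]
\item Every $f_*$ preserves colimits and satisfies the projection formula.
\item The base change map $g^*f_*\to f'_*g'^*$ of every transverse square is invertible.
\item For a closed immersion $i$, the functor $i_*$ is fully faithful.
\item $F(\emptyset)=0$, and $F$ sends blowup squares to pullback squares.
\end{enumerate}
We denote by $\BF(\Sm)$ the $\infty$-category of blowup formalisms and natural transformations that commute with all $f_*$.
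\end{defn}

\begin{thmx}[Theorem \ref{thm:main}]\label{thmx:field}
For every field $k$, restriction is an equivalence of $\infty$-categories
$$\sixff_k\simeq \BF(\smcomp_k).$$
\end{thmx}

The necessary conditions listed in \cite{Kui} imply (B1)--(B4). So they are sufficient after all, and the embedding of \cite[Theorem 4]{Kui} is an equivalence, in every characteristic (Corollary \ref{cor:kuijper}).

For projective schemes we can say exactly which bases are allowed. Recall that $S$ has the \textit{resolution property} if every quasi-coherent module of finite type is a quotient of a vector bundle. Affine schemes and separated regular noetherian schemes have this property.

\begin{thmx}[Theorems \ref{thm:main} and \ref{thm:converse}]\label{thmx:base}
For a qcqs scheme $S$, the restriction functor
$$\sixff_S\longrightarrow\BF(\smproj_S)$$
is an equivalence if and only if $S$ has the resolution property.
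\end{thmx}

For uniqueness alone, far fewer schemes are needed.

\begin{corx}[Corollary \ref{cor:products}]\label{corx:products}
Over any commutative ring, local six-functor formalisms and their morphisms are determined by their restrictions to finite products of projective spaces.
\end{corx}

We embed singular schemes into smooth ones, as is done for $\mathcal D$-modules, instead of covering them. Every closed subset of $X\in\Sm$ is the preimage of the zero section of a vector bundle, and this gives an idempotent algebra in $F(X)$. Blowup descent then has two roles. It shows that the zero locus of a product is the union of the zero loci of the factors, and it lets us divide one section by another. The first makes the idempotent algebras well defined. The second makes the category attached to a subscheme independent of its embedding.

\subsection{Linear overview}
\begin{itemize}
\item Section \ref{sect:prel} recalls idempotent algebras and local six-functor formalisms, and reformulates blowup descent.
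\item Section \ref{sect:chow} provides a substitute for Chow's lemma among smooth varieties. It is needed only for non-projective varieties in positive characteristic.
\item In Section \ref{sect:subschemes} we evaluate a blowup formalism on arbitrary subschemes of objects of $\Sm$, and prove independence of the embedding.
\item In Section \ref{sect:reducing} we prove Theorems \ref{thmx:field} and \ref{thmx:base} and Corollary \ref{corx:products}.
\end{itemize}

\section{Preliminaries}\label{sect:prel}

We fix a qcqs scheme $S$, which is $\Spec k$ when $\Sm=\smcomp_k$. Let $\sch_S$ be the category of separated $S$-schemes of finite presentation. For such schemes, open subsets are understood to be quasi-compact, closed subsets to have quasi-compact complement, subschemes to be finitely presented, and ideals to be of finite type. For a vector bundle $V$ we write $\PP(V)$ for the bundle of lines, and $\overline V=\PP(V\oplus\OO)$. A morphism is \textit{projective} if it factors through a closed immersion into some $\PP(V)$ over its target.

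\subsection{Idempotent algebras}

An \textit{idempotent algebra} in $\A\in\calg$ is a map $\one\to e$ that becomes invertible after tensoring with $e$. We denote its fiber by $e^\perp$. The following facts are standard, see \cite[Section 3]{BF} and \cite[Section 4.8.2]{HA}.
\begin{enumerate}[label=(I\arabic*)]
\item Idempotent algebras form a distributive lattice, with $e\wedge e'=e\otimes e'$ and $(e\vee e')^\perp=e^\perp\otimes e'^\perp$. Morphisms in $\calg$ induce lattice homomorphisms. We have $e\le e'$ if and only if $e\otimes e'^\perp=0$, so inequalities can be tested on a jointly conservative family of morphisms.
\item For $u=e\otimes e'^\perp$, let $u\A$ be the full subcategory of objects annihilated by $e^\perp$ and $e'$. It is symmetric monoidal with unit $u$. The functor $u\otimes-:\A\to u\A$ is the quotient by the localizing tensor ideal generated by $e^\perp$ and $e'$, and hence an epimorphism in $\calg$. The inclusion of $e\A$ is right adjoint to $e\otimes-$, and the inclusion of $e^\perp\A$ is left adjoint to $e^\perp\otimes-$.
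\item If $\phi^*:\A\to\A'$ has a fully faithful right adjoint $\phi_*$ satisfying the projection formula, then $e=\phi_*\one$ is an idempotent algebra, $\phi_*$ identifies $\A'$ with $e\A$, and $\ker\phi^*=e^\perp\A$.
\end{enumerate}

\subsection{Local six-functor formalisms}\label{subsect:local}

\begin{defn}
Let $\C\subseteq\sch_S$ be a full subcategory closed under finite limits and subschemes. We denote by $\Loc(\C)$ the $\infty$-category of functors $D:\C^\op\to\calg$ such that
\begin{enumerate}[label=(L\arabic*)]
\item for $p$ proper, $p_*$ preserves colimits, satisfies the projection formula, and commutes with arbitrary base change,
\item $D(\emptyset)=0$, and for a closed immersion $i:Z\to X$ with open complement $j$, the functor $j^*$ has a fully faithful left adjoint $j_!$ with image $\ker i^*$,
\end{enumerate}
and of natural transformations that commute with proper direct images.
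\end{defn}

By (L1) the functor $i_*$ is fully faithful, so $e_Z=i_*\one$ is an idempotent algebra, compatible with inverse images. Condition (L2) then says that $j^*$ induces an equivalence $e_Z^\perp D(X)\simeq D(X\setminus Z)$. In particular $e_Z$ depends only on the set underlying $Z$. A subscheme $A\subseteq X$ with underlying set $Z\setminus Z'$ has
\begin{equation}\label{eq:locally_closed}
D(A)\simeq (e_Z\otimes e_{Z'}^\perp)D(X).
\end{equation}

Open immersions and proper morphisms make $\sch_S$ a Nagata setup in the sense of \cite{Kui,DK}, so the following result applies.

\begin{thm}[Dauser--Kuijper \cite{DK}]
Restriction to inverse images identifies Nagata six-functor formalisms on $\sch_S$ with the functors $\sch_S^\op\to\mathrm{CAlg}(\mathrm{Cat}_\infty)$ that have the following properties. For open immersions $j$ and proper morphisms $p$ there are adjunctions $j_!\dashv j^*$ and $p^*\dashv p_*$ satisfying base change and the projection formula; the exchange maps $j_!p'_*\to p_*j'_!$ of cartesian squares are invertible; and all $f^*$, $p_*$ and $M\otimes-$ have right adjoints. Morphisms correspond to the natural transformations that commute with $j_!$ and $p_*$.
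\end{thm}

Under (L1) and (L2) we have $j_!j^*=e_Z^\perp\otimes-$, so all the conditions on $j_!$ follow from those on $p_*$. Therefore
$$\sixff_S\simeq\Loc(\sch_S).$$
In \cite{Kui} the schemes over a field are reduced. This makes no difference. The functor $X\mapsto X_{\mathrm{red}}$ is right adjoint to the inclusion $\var_k\subseteq\sch_k$, so it is the localization at the maps $X_{\mathrm{red}}\to X$, and these are inverted by (\ref{eq:locally_closed}).

\subsection{Blowup formalisms}\label{subsect:BF}

A finitely presented $S$-flat module on $\PP(V)$ is, for all large $n$, a quotient of $G(-n)$ for some vector bundle $G$ on $S$, by cohomology and base change. It follows that $\smproj_S$, like $\smcomp_k$, is closed under projective bundles and under blowups in smooth centers.

For $F$ satisfying (B1) and (B3), and a closed immersion $i:Z\to X$ in $\Sm$, we write $e_Z=i_*\one$. This is an idempotent algebra by (I3).

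\begin{lem}\label{lem:blowup}
Suppose that $F:\Sm^\op\to\calg$ satisfies (B1) and (B3). Then $F$ sends (\ref{eq:blowup}) to a pullback square if and only if $\pi^*:e_Z^\perp F(X)\to e_E^\perp F(\tilde X)$ is an equivalence. In that case $\pi^*e_Z=e_E$, and the inverse equivalence is given by $\pi_*$.
\end{lem}
\begin{proof}
The two categories are the kernels of $i^*$ and $i'^*$, which gives the ``only if'' part. Suppose that $\pi^*$ is an equivalence between them. Then $\pi^*e_Z^\perp\otimes e_E=0$. Also $e_E^\perp=\pi^*M$ with $e_Z\otimes M=0$, so $\pi^*e_Z\otimes e_E^\perp=0$. Hence $\pi^*e_Z=e_E$. By the projection formula, $\pi_*$ restricts to a right adjoint, and so an inverse, of the equivalence.

Let $\A=F(\tilde X)\times_{F(E)}F(Z)$. The functor $F(X)\to\A$ restricts to equivalences $e_ZF(X)\simeq F(Z)\simeq e_Z\A$ and $e_Z^\perp F(X)\simeq e_Z^\perp\A$. Its right adjoint is a finite limit of direct images, so it satisfies the projection formula and respects both parts. The unit and counit are thus invertible on both parts, and hence everywhere.
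\end{proof}

By this lemma and (L2), the restriction of a local six-functor formalism to $\Sm$ is a blowup formalism.

\section{A substitute for Chow's lemma}\label{sect:chow}

In this section we work over a field $k$. We show that a smooth complete variety lies in a larger one, all of whose points lift to a smooth projective variety. The larger variety will be given by equations simple enough to be completed and desingularized by toric methods.

\subsection{Completions in toric prevarieties}

A \textit{prefan} $\Delta$ in a lattice $N$ is a finite poset with a least element, with a strictly convex rational cone in $N_\RR$ attached to each element, such that the elements below a cone are identified with its faces. Distinct cones may overlap or coincide in $N_\RR$. We write $|\Delta|$ for their union. The affine toric varieties $U_\sigma$ glue to a \textit{toric prevariety} $P_\Delta$, which need not be separated \cite{AH}. We denote its torus by $T$ and its orbits by $O_\sigma$.

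As for fans, subdivisions give proper birational morphisms, and every prefan has a smooth subdivision that leaves its smooth cones intact. A point of $T$ over a discretely valued field has a valuation vector $v\in N$. Its extensions to the valuation ring correspond to the cones that contain $v$ in their relative interior. The valuative criteria can be tested on discrete valuation rings whose generic point maps to a given dense open subset \cite[Limits of Schemes, Refined Noetherian valuative criteria]{Stacks}. Hence:
\begin{itemize}
\item[(V)] The closure in $P_\Delta$ of a closed subscheme of $T$ is separated (respectively proper) if and only if the valuation vector of each of its discretely valued points lies in the relative interior of at most (respectively exactly) one cone.
\end{itemize}

For $W=P_\Delta$ the next lemma is the completion theorem for fans \cite{Sum}. The idea of first completing the stars of the rays by thin cones is taken from the combinatorial approach to that theorem \cite{Ewa,Roh}.

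\begin{lem}\label{lem:completion}
Let $\Delta$ be a smooth prefan, and $W\subseteq P_\Delta$ a reduced closed subscheme that is separated. Then $\Delta$ is contained in a smooth prefan $\Delta'$ such that the closure of $W$ in $P_{\Delta'}$ is proper.
\end{lem}
\begin{proof}
Call an extension $\Delta\subseteq\Delta'$ \textit{full} if every cone outside $\Delta$ has a ray outside $\Delta$. Any extension can be made smooth by a subdivision that leaves $\Delta$ intact. It can then be made full, by star subdividing the cones outside $\Delta$ in order of decreasing dimension. Properness of the closure is preserved. We use induction on $\dim P_\Delta$, the case of dimension zero being trivial.

\textbf{Completing the boundary.} Let $r$ be the generator of a ray of $\Delta$, and $D$ the corresponding divisor. By induction there is a smooth full extension $D\subseteq D'$ in which the closure $W_D$ of $W\cap D$ is proper. Choose a splitting $N=\ZZ r\oplus N/\ZZ r$. A new cone of $D'$ is spanned by the image of a cone $\rho\ge r$ of $\Delta$, and by new ray generators $w_1,\dots,w_s$. For $n\ge0$, adjoin to $\Delta$ all the cones
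$$\tau_n=\rho+\sum_j\RR_{\ge0}(w_j+nr)$$
and their facets opposite to $r$, with the face relations coming from $D'$. This gives a smooth full extension $P_n$ of $P_\Delta$, in which the divisor of $r$ is $D'$. In suitable monomial coordinates
$$\OO(U_{\tau_n})=C[u_1,\dots,u_s,t/u^n],\qquad u=u_1\cdots u_s,$$
where $C$ is independent of $n$, the chart $U_\rho$ is the locus $u\ne0$, and $D'$ is cut out by $t/u^n$. The inclusions of these rings define affine morphisms $P_{n+1}\to P_n$. The limit $P_\infty$ has charts with rings
\begin{equation}\label{eq:ring}
C[u_1,\dots,u_s]\oplus t\,C[u_1^{\pm1},\dots,u_s^{\pm1},t].
\end{equation}
It is the union of the open subscheme $P_\Delta$ and the closed subscheme $D'$.

The closure $W_\infty$ of $W$ in $P_\infty$ is $W\cup W_D$. Indeed, if $f\in C[u_1,\dots,u_s]$ vanishes on $W\cap D$, then a power of $f$ is congruent modulo $t$ to a function on $U_\rho$ that vanishes on $W$. That function lies in (\ref{eq:ring}), so $f$ vanishes on $W_\infty\cap D'$.

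We claim that $W_\infty$ is separated. Let $R$ be a valuation ring, and let $g_1,g_2:\Spec R\to W_\infty$ agree at the generic point. If that point maps to $D'$, then both maps factor through $W_D$, and they agree. Otherwise, we may assume that $g_1^{-1}(W)\subseteq g_2^{-1}(W)$. The two maps agree on $g_1^{-1}(W)$, because $W$ is separated. If this set is not all of $\Spec R$, then $g_1$ factors through a chart (\ref{eq:ring}), and
$$g_1^{-1}(W)=\Spec R[1/u]=\Spec R_{\mathfrak p},\qquad \mathfrak p=\bigcap_n u^nR.$$
Since $t\in\mathfrak p$, the point $g_1(\mathfrak p)=g_2(\mathfrak p)$ lies in $D$. So both maps send $\Spec R/\mathfrak p$ to $W_D$, and they agree there too. They therefore send the closed point to the same point, factor through a common affine open subset, and are equal. This proves the claim.

The scheme $W_\infty$ is the limit of the closures of $W$ in the $P_n$. Hence one of these closures is separated, by \cite[Proposition C.7]{TT}. Repeating this for every ray of $\Delta$, we obtain a smooth full extension $\Delta\subseteq\Delta_1$ in which the closure of $W$ is separated and the closure $\partial W$ of $W\setminus T$ is proper.

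\textbf{Adding the remaining cones.} Let $W^\times=W\cap T$, which we may assume to be nonempty. Every closed subscheme of a torus has a tropical fan, and refinements of tropical fans are tropical (\cite{Tev}, and \cite[Section 12]{Gub} in this generality). So we can choose a complete fan $\Sigma$ such that each cone of $\Delta_1$ is a union of cones of $\Sigma$, and such that the closure $V$ of $W^\times$ in $P_\Sigma$ has flat multiplication map $T\times V\to P_\Sigma$. By flatness, $V\cap O_{\tau'}$ lies in the closure of $V\cap O_\tau$ whenever $\tau\le\tau'$. In particular the cones whose orbits meet $V$ form a subfan $\Sigma_0$.

Let $\tilde\Delta$ be the subdivision of $\Delta_1$ by $\Sigma$, and $\tilde W$ the closure of $W^\times$ in $P_{\tilde\Delta}$. The map $\tilde W\to V$ is a separated birational local isomorphism, so it is an open immersion. Thus each cone of $\Sigma_0$ that lies in $|\Delta_1|$ occurs exactly once in $\tilde\Delta$. Let $\Sigma_1$ consist of the cones of $\Sigma_0$ not contained in $|\Delta_1|$, and their faces. Let $\Lambda$ consist of the cones of $\Sigma_1$ contained in $|\Delta_1|$. We regard $\Lambda$ as part of $\tilde\Delta$.

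No nonzero $\tau\in\Lambda$ lies in a cone of $\Delta$. If it did, $V\cap O_\tau$ would lie in the preimage of $\partial W$ in $\tilde W$, which is proper and hence closed in $V$. Every $\tau'\ge\tau$ in $\Sigma_0$ would then lie in $|\Delta_1|$, contradicting $\tau\in\Sigma_1$.

Let $\psi$ be the conewise linear function on $\Delta_1$ with value $-\varepsilon$ on the ray generators of $\Delta$, and value $1$ on the others. By fullness, $\psi$ is positive on the rays of $\Lambda$ for small rational $\varepsilon>0$. Cut $\Delta_1$ along $\psi=0$, and subdivide the part $\psi\ge0$ by intersecting it with the cones of $\tilde\Delta$. Extend this subdivision over the remaining cones outside $\Delta$, in order of increasing dimension, by coning off their boundaries from interior rays. The result is a subdivision $\Delta_2$ of $\Delta_1$ that contains both $\Delta$ and $\Lambda$. Let $\Delta'=\Delta_2\cup_\Lambda\Sigma_1$.

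The closure of $W\setminus T$ in $P_{\Delta'}$ meets no orbit of $\Sigma_1$, so it is proper over $\partial W$. The valuation vector $v$ of a point of $W^\times$ lies in $|\Sigma_0|$. If $v\in|\Delta_1|$, then by separatedness it is interior to exactly one cone of $\Delta_2$, and it is interior to no cone of $\Sigma_1\setminus\Lambda$. If $v\notin|\Delta_1|$, then it is interior to exactly one cone of $\Sigma_1\setminus\Lambda$. By (V), the closure of $W^\times$ is proper. So the closure of $W$ is a union of two proper closed subschemes, and is proper.
\end{proof}

\subsection{Lifting points to smooth projective varieties}

\begin{prop}\label{prop:chow}
For $X$ in $\smcomp_k$, there are a closed immersion $X\to H$ in $\smcomp_k$, a smooth projective variety $H'$, and a morphism $H'\to H$ that is surjective on $K$-points for every field extension $K/k$.
\end{prop}

In characteristic zero one can take $H=X$, by Chow's lemma and Hironaka's theorem. In general we begin by embedding $X$ into a toric prevariety, as in \cite{Wlo,Hau}.

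Since $X$ is regular and separated, there are line bundles $L_1,\dots,L_r$ such that the nonvanishing loci of the homogeneous elements of $A=\bigoplus_{d\in\ZZ^r}\Gamma(X,L^d)$ form a basis of the topology. Cover $X$ by finitely many such loci $X_i$ that are affine and trivialize $L_1,\dots,L_r$. Take sections defining the $X_i$, numerators of the trivializations, and numerators of generators of the algebras $\OO(X_i)$. This gives a $\ZZ^r$-graded polynomial ring $R=k[x_\alpha]$, a graded map $R\to A$, and sets of indices $I_i$, such that for $m_i=\prod_{\alpha\in I_i}x_\alpha$:
\begin{itemize}
\item the degrees of the $x_\alpha$ with $\alpha\in I_i$ generate $\ZZ^r$,
\item $X_i$ is the nonvanishing locus of $m_i$, and $R[1/m_i]_0\to\OO(X_i)$ is surjective.
\end{itemize}
The schemes $P_i=\Spec R[1/m_i]_0$ glue to a smooth toric prevariety $P$, and $X\to P$ is a closed immersion.

The subset $P_i\cap P_j$ of $P_i$ is the nonvanishing locus of a monomial $f_{ij}$. As $X$ is separated, on $X_i\cap X_j$ we can write $1/f_{ij}=\sum_\nu a_\nu\nu$, where $a_\nu\in k$ and each $\nu$ is the product of a monomial in $\OO(P_i)$ and a monomial in $\OO(P_j)$. Let $m_{ij}=(m_im_j)^b$ with $b$ large. Then the $\mu_\nu=m_{ij}f_{ij}\nu$ are monomials in $R$, and $m_{ij}=\sum a_\nu\mu_\nu$ holds in $A$.

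Next we pass to an affine bundle over $P$, in a variation on Jouanolou's trick. Fix $n\geq 1$. For each tuple $\gamma=(i,j,(\alpha_h)_h)$, where $\alpha_h\in I_h$ for every chart $h$, consider the equation
\begin{equation}\label{eq:bundle}
m_{ij}=\sum_\nu\mu_\nu z_{\gamma\nu}+\sum_h x_{\alpha_h}^nz_{\gamma h}.
\end{equation}
The $z$'s are distinct new variables, graded so that the equations are homogeneous. The schemes $\Spec R[z][1/m_i]_0$ glue to a smooth toric prevariety $P_\Delta$, which is a vector bundle over $P$. Let $W\subseteq P_\Delta$ be defined by the equations (\ref{eq:bundle}). Over $P_h$ we can solve for the $z_{\gamma h}$, so $W$ is smooth and irreducible. Setting $z_{\gamma\nu}=a_\nu$ and $z_{\gamma h}=0$ defines a closed immersion $X\to W$.

\begin{lem}\label{lem:separated}
For $n$ large, $W$ is separated.
\end{lem}
\begin{proof}
Let $\OO$ be a discrete valuation ring with valuation $v$. Suppose that two distinct $\OO$-points of $W$, lying over $P_i$ and $P_j$, agree generically. Lift them to maps $\phi_1,\phi_2:R[z]\to\OO$ with $\phi_1(m_i)$ and $\phi_2(m_j)$ invertible. There is a linear map $\ell:\ZZ^r\to\ZZ$ with $v\phi_2(a)=v\phi_1(a)+\ell(\deg a)$ for all homogeneous $a$. Hence
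$$v\phi_1(a)\ge\max(0,-\ell(\deg a)),\qquad v\phi_1(m_{ij})=-b\,\ell(\deg m_j).$$
The first point does not lie over $P_j$, since that part of $W$ is affine. So $v(f_{ij})>0$ and $\ell\ne0$.

Fix a norm on linear maps. There are constants $c,C>0$, independent of $\ell$ and $n$, such that $v\phi_1(m_{ij})$ and $|\ell(\deg m_{ij})|$ are at most $C\|\ell\|$, and such that each $I_h$ contains an $\alpha_h$ with $|\ell(\deg x_{\alpha_h})|\ge c\|\ell\|$. For the corresponding $\gamma$ we find
\begin{align*}
v\phi_1(\mu_\nu z_{\gamma\nu})&\ge v\phi_1(m_{ij})+v(f_{ij}),\\
v\phi_1(x_{\alpha_h}^nz_{\gamma h})&\ge\max\big(-n\ell(\deg x_{\alpha_h}),\ n\ell(\deg x_{\alpha_h})-\ell(\deg m_{ij})\big)\ge(nc-C)\|\ell\|.
\end{align*}
If $n>2C/c$, every term on the right of (\ref{eq:bundle}) has larger valuation than the left-hand side. This is impossible.
\end{proof}

We fix such an $n$. Dividing (\ref{eq:bundle}) by $m_{ij}$ puts it in the form $\sum_l y_{\gamma l}=1$, where $l$ runs over the indices $\nu$ and $h$. The torus of $P_\Delta$ is the product of the torus $T_0$ of $P$ and the torus with coordinates $y_{\gamma l}$. The equations $\sum_ly_{\gamma l}=1$ cut out in it a dense open subset $W^\times$ of $W$. The cocharacter $r_{\gamma l}$ dual to $y_{\gamma l}$ generates the ray of the divisor $z_{\gamma l}=0$. Regarding characters as linear forms, we let $\varphi_\gamma$ be the minimum of $0$ and all the $y_{\gamma l}$.

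\begin{lem}\label{lem:smooth}
Let $\sigma$ be a smooth cone with complementary faces $\sigma'$ and $\sigma''$. Suppose that $\sigma''$ is spanned by some of the $r_{\gamma l}$, and that all $\varphi_\gamma$ are linear on $\sigma'$. Then the closure of $W^\times$ in $U_\sigma$ is smooth.
\end{lem}
\begin{proof}
Choose a character $\chi_\gamma$ that equals $-\varphi_\gamma$ on $\sigma'$ and $0$ on $\sigma''$. All terms of
$$g_\gamma=\chi_\gamma-\sum_l\chi_\gamma y_{\gamma l}$$
are regular on $U_\sigma$. One of them is zero on $\sigma'$ as a linear form. That term is either a unit, or it is a term $\chi_\gamma y_{\gamma l}$ with $r_{\gamma l}\in\sigma''$, equal to a unit times the coordinate $\zeta$ of this ray.

Let $Z\subseteq U_\sigma$ be defined by the $g_\gamma$, and let $p\in Z$. The invariant vector field $\theta_{\gamma l}$ of $r_{\gamma l}$ satisfies
$$\theta_{\gamma l}(g_{\gamma'})=\langle r_{\gamma l},\chi_{\gamma'}\rangle g_{\gamma'}-\delta_{\gamma\gamma'}\chi_\gamma y_{\gamma l}.$$
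If some term of $g_\gamma$ is nonzero at $p$, then some $\chi_\gamma y_{\gamma l}$ is, and we put $\partial_\gamma=\theta_{\gamma l}$. Otherwise we are in the second case above, and we put $\partial_\gamma=\zeta^{-1}\theta_{\gamma l}=\partial/\partial\zeta$; here the pairings $\langle r_{\gamma l},\chi_{\gamma'}\rangle$ vanish. The matrix $(\partial_\gamma g_{\gamma'})$ is diagonal and invertible at $p$, so $Z$ is smooth.

The $\partial_\gamma$ are tangent to the divisors of the rays of $\sigma'$, so no component of $Z$ lies in such a divisor. Away from these divisors, $Z$ is an open subset of the product of $T_0$ with the affine space defined by the equations $\sum_ly_{\gamma l}=1$. Hence $Z$ is the closure of $W^\times$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chow}]
By Lemmas \ref{lem:completion} and \ref{lem:separated}, there is a smooth prefan $\Delta'\supseteq\Delta$ in which $W$ has proper closure. Let $\Gamma\subseteq\Delta'$ consist of the cones that have none of the rays $r_{\gamma l}$ of $\Delta$ as a face. Subdivide $\Gamma$ into domains of linearity of the $\varphi_\gamma$, and then into smooth cones. This leaves $\Gamma\cap\Delta$ intact: on such a cone in the $h$-th chart we have $\varphi_\gamma=y_{\gamma h}$, because $x_{\alpha_h}$ is invertible there. Taking joins with the rays $r_{\gamma l}$ extends this to a smooth subdivision $\Delta''$ of $\Delta'$ that contains $\Delta$. The closure $H$ of $W$ in $P_{\Delta''}$ is proper, and it is smooth by Lemma \ref{lem:smooth}. It contains $X$ as a closed subscheme.

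Choose a smooth projective fan $\Sigma$ on whose cones the $\varphi_\gamma$ are linear, and such that each cone of $\Delta''$ is a union of cones of $\Sigma$. The closure $H'$ of $W^\times$ in $P_\Sigma$ is projective, and smooth by Lemma \ref{lem:smooth}. If the orbit of $\tau\in\Sigma$ meets $H'$, then the interior of $\tau$ contains the valuation vector of a point of $W^\times$. By (V), $\tau$ lies in a cone of $\Delta''$. So the birational map $H'\dashrightarrow H$ is a morphism. Finally, each local ring of $H$ is regular, and is therefore dominated by a valuation ring of $k(H)$ with the same residue field. By properness of $H'$, every point of $H$ lifts without extending its residue field.
\end{proof}

\section{Blowup formalisms on singular subschemes}\label{sect:subschemes}

In this section $\Sm$ is $\smcomp_k$, or $\smproj_S$ for a base $S$ with the resolution property. In both cases every object of $\Sm$ has the resolution property. We fix a blowup formalism $F$ on $\Sm$.

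\subsection{The idempotent algebra of a closed subset}

\begin{prop}\label{prop:support}
There is a unique family of idempotent algebras $e_Z\in F(X)$, indexed by the objects $X$ of $\Sm$ and their closed subsets $Z$, such that
\begin{enumerate}[label=(\roman*)]
\item $e_Z=i_*\one$ for every closed immersion $i:Z\to X$ in $\Sm$,
\item $f^*e_Z=e_{f^{-1}(Z)}$ for every morphism $f$ in $\Sm$.
\end{enumerate}
It satisfies $e_{Z\cap Z'}=e_Z\wedge e_{Z'}$ and $e_{Z\cup Z'}=e_Z\vee e_{Z'}$, and is preserved by morphisms of blowup formalisms.
\end{prop}

We construct these algebras first for sections, then for ideals, and then for subsets. For a section $s$ of a vector bundle $V$ on $X$, let $I(s)$ be the ideal of its zero scheme. Regarding $s$ and $0$ as morphisms $X\to\overline V$, we put
$$e(s)=s^*0_*\one.$$

\begin{lem}\label{lem:sections}
The idempotent algebras $e(s)$ have the following properties.
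\begin{enumerate}[label=(\alph*)]
\item $f^*e(s)=e(f^*s)$ and $e(0)=\one$.
\item $e(s)$ does not change when $V$ is embedded as a subbundle in a larger vector bundle.
\item For sections $s$ of $V$ and $t$ of $W$, we have $e((s,t))=e(s)\wedge e(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\overline{f^*V}\to\overline V$ is transverse to the zero section, so the first part of (a) follows from (B2). The second part and (b) follow from (B3).

For (c), let $Q$ be the blowup of $\overline{V\oplus W}$ along $\PP(V)\sqcup\PP(W)$. The two linear projections define a morphism $Q\to\overline V\times_X\overline W$. Both this morphism and the blowup map are isomorphisms over the total space of $V\oplus W$. By (B2), the idempotent algebras of the zero sections of $\overline{V\oplus W}$ and $\overline V\times_X\overline W$ have the same inverse image on $Q$. So we may compute $e((s,t))$ on $\overline V\times_X\overline W$. There the zero section is the transverse intersection of the preimages of the two zero sections, and (c) follows from (B2) and the projection formula.
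\end{proof}

By the resolution property, every ideal is of the form $I(s)$.

\begin{lem}\label{lem:ideals}
The algebra $e(s)$ depends only on $I=I(s)$. Writing $e(I)$ for it, we have $e(I)\le e(J)$ whenever $J\subseteq I$. If $I$ is the ideal of a closed immersion $i:Z\to X$ in $\Sm$, then $e(I)=i_*\one$.
\end{lem}
\begin{proof}
Let $s$ and $t$ be sections of $V$ and $W$ with $I(t)\subseteq I(s)$. Then $V^\vee\times_\OO W^\vee\to W^\vee$ is surjective. By the resolution property there is a vector bundle $U$ with a map $U^\vee\to V^\vee\times_\OO W^\vee$ whose second component is surjective. Dually, $W$ is a subbundle of $U$, and there is a map $\phi:V\to U$ with $\phi(s)=t$. The automorphism $(v,u)\mapsto(v,u-\phi(v))$ of $V\oplus U$ carries $(s,t)$ to $(s,0)$. Lemma \ref{lem:sections} now gives $e(s)\wedge e(t)=e(s)$, which proves the first two claims.

For the last claim, by (B4) it suffices to compare the inverse images on $Z$ and on $\tilde X$. On $Z$ both are $\one$. On $\tilde X$ they are $e(s_E)$ and, by Lemma \ref{lem:blowup}, $e_E$. Here $s_E$ is the canonical section of $\OO(E)$. It meets the zero section transversely in $E$, so $e(s_E)=e_E$ by (B2).
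\end{proof}

\begin{lem}\label{lem:product}
For ideals $I$ and $J$ on $X$, we have $e(IJ)=e(I)\vee e(J)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:ideals}, it remains to prove $e(IJ)\le e(I)\vee e(J)$. If $I=I(s)$, then $I$ and $J$ are the pullbacks along $s:X\to\overline V$ of the ideal of the zero section and of $J\OO_{\overline V}$. So we may assume that $I$ defines a smooth subscheme. We test the inequality on this subscheme, where it is trivial, and on its blowup. This reduces us to the case $I=I(s)$ with $s$ a section of a line bundle $L$. Write $J=I(t)$ with $t$ a section of $W$.

Let $P=\overline{L\oplus(L\otimes W)}$, let $Z$ be its zero section, and let $H=\overline L\subseteq P$. Let $\pi:\tilde P\to P$ be the blowup of $Z$, with exceptional divisor $E$. The strict transform $\tilde H$ maps isomorphically to $H$, so the projection formula gives
$$\pi_*(e_E^\perp\otimes e_{\tilde H})\simeq e_Z^\perp\otimes e_H.$$
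By Lemma \ref{lem:blowup} it follows that
\begin{equation}\label{eq:strict}
e_E^\perp\otimes e_{\tilde H}\simeq e_E^\perp\otimes\pi^*e_H.
\end{equation}
The total space of $L\oplus W$ is an open subset of $\tilde P$, on which $\pi(a,w)=(a,a\otimes w)$, and on which $E$ and $\tilde H$ are given by $a=0$ and $w=0$. Pulling back (\ref{eq:strict}) along $(s,t):X\to\tilde P$, and using Lemma \ref{lem:ideals}, we get
$$e(I)^\perp\otimes e(J)\simeq e(I)^\perp\otimes e(IJ).$$
Tensoring with $e(J)^\perp$ gives $e(IJ)\otimes(e(I)\vee e(J))^\perp=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:support}]
By Lemma \ref{lem:product} we have $e(I^n)=e(I)$ for $n\ge1$. If two ideals define the same closed subset $Z$, then each contains a power of the other. So $e_Z=e(I)$ is well defined, and the three lemmas give the stated formulas. Every closed subset is the preimage of a zero section under a morphism $X\to\overline V$. This gives uniqueness, and compatibility with morphisms of blowup formalisms.
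\end{proof}

\subsection{Independence of the embedding}

\begin{defn}
Let $\pair$ be the category of pairs $(X,A)$, where $X$ is in $\Sm$ and $A\subseteq X$ is a locally closed subscheme. A morphism $(X,A)\to(Y,B)$ is a morphism $X\to Y$ that restricts to a morphism $A\to B$. It is a \textit{re-embedding} if $A\to B$ is an isomorphism.

We let $F(X,A)$ be the quotient of $F(X)$ by the localizing tensor ideal generated by the $e_Z^\perp$ with $Z\supseteq A$, and the $e_Z$ with $Z\cap A=\emptyset$.
\end{defn}

Inverse images preserve these ideals, so we obtain a functor $F:\pair^\op\to\calg$. Suppose that $A$ has underlying set $Z\setminus Z'$. If $Z_1\supseteq A$ then $Z\subseteq Z_1\cup Z'$, and if $Z_1\cap A=\emptyset$ then $Z\cap Z_1\subseteq Z'$. By Proposition \ref{prop:support}, the ideal is therefore generated by $e_Z^\perp$ and $e_{Z'}$. Thus
$$F(X,A)\simeq u_AF(X),\qquad u_A=e_Z\otimes e_{Z'}^\perp.$$
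The subcategory $u_AF(X)$ is the annihilator of the ideal, so it does not depend on $Z$ and $Z'$, and neither does its unit $u_A$.

For $A'$ closed in $A$ there is a fiber sequence $u_{A\setminus A'}\to u_A\to u_{A'}$. A finite cover of $A$ by subschemes $A_i$ is refined by a finite stratification, so the functors $F(X,A)\to F(X,A_i)$ are jointly conservative.

\begin{lem}\label{lem:pushforward}
Let $f:(X,A)\to(Y,B)$ be a morphism of pairs such that $A\to B$ is proper.
\begin{enumerate}[label=(\alph*)]
\item The right adjoint of $F(f):F(Y,B)\to F(X,A)$ is the restriction of $f_*$ to $u_AF(X)$. It preserves colimits and satisfies the projection formula.
\item If $X\to Y$ is smooth, then it satisfies base change along every $g:(Y',B')\to(Y,B)$, the fourth corner being $(X\times_YY',A\times_BB')$.
\item If $f$ is a re-embedding and $X\to Y$ is a closed immersion, then $F(f)$ is an equivalence.
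\end{enumerate}
\end{lem}
\begin{proof}
Since $A$ is closed in $f^{-1}(B)$, we have $u_A=e_C\otimes f^*u_B$ for a closed subset $C\subseteq X$. So $F(f)$ is the composite
$$u_BF(Y)\xrightarrow{f^*}(f^*u_B)F(X)\xrightarrow{e_C\otimes-}u_AF(X).$$
By the projection formula, $f_*$ restricts to a right adjoint of the first functor. The right adjoint of the second is the inclusion. With (B1), this gives (a). In (b), the base change map at $M\in u_AF(X)$ is the composite
$$u_{B'}\otimes g^*f_*M\to u_{B'}\otimes f'_*g'^*M\to f'_*(f'^*u_{B'}\otimes g'^*M),$$
which is invertible by (B2) and (B1). In (c), $f_*$ identifies $F(X)$ with $e_XF(Y)$. This category contains $u_BF(Y)$, and $f^*u_B=u_A$.
\end{proof}

\begin{prop}\label{prop:independence}
The functor $F:\pair^\op\to\calg$ sends re-embeddings to equivalences.
\end{prop}
\begin{proof}
Let $f:(X,A)\to(Y,B)$ be a re-embedding.

\textbf{Reduction to conservativity.} We first show that the right adjoint $f_*$ of $F(f)$ is fully faithful. Factoring $f$ through its graph and using Lemma \ref{lem:pushforward}(c), we may assume for this that $X\to Y$ is smooth. The diagonal $(X,A)\to(X\times_YX,A\times_BA)$ induces an equivalence, again by (c). The two projections $p_1,p_2$ both induce its inverse. By Lemma \ref{lem:pushforward}(b),
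$$F(f)\circ f_*\simeq p_{2*}\circ F(p_1)\simeq\id.$$
So the counit is invertible, by \cite[Lemma A1.1.1]{Joh}. It now suffices to prove that $F(f)$ is conservative. For this we may replace $B$ by the members of a finite cover by subschemes.

\textbf{Projective morphisms.} Suppose that $X\to Y$ is projective. By Lemma \ref{lem:pushforward}(c) we may assume that $X=\PP(V)$ for a vector bundle $V$ on $Y$. After shrinking $B$, it is closed in an affine open subset $U\subseteq Y$, and $A$ is the line spanned over $B$ by a section $a\in\Gamma(U,V)$.

Let $G\subseteq\OO_Y\oplus V$ be the quasi-coherent subsheaf of pairs $(c,v)$ with $v=ca$ over $U$. Choose a vector bundle $W$ and a map $W^\vee\to G$ that is surjective over $U$. This amounts to global sections $s$ of $W$ and $t$ of $W\otimes V$, such that on $U$ the section $s$ vanishes nowhere and $t=s\otimes a$. Let $Q$ be the blowup of the zero section of $\overline{W\otimes V}$, and consider the zigzag of $Y$-schemes
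$$Y\xrightarrow{\ t\ }\overline{W\otimes V}\longleftarrow Q\longrightarrow\PP(W\otimes V)\longleftarrow\PP(W)\times_Y\PP(V)\longrightarrow\PP(V).$$
The sections $s$, $a$ and $t$ vanish nowhere on $B$, so they define compatible copies of $B$ in all terms. The last copy is $A$.

Call a term $P$ \textit{good} if $F(Y,B)\to F(P,B)$ is conservative. The term $Y$ is good, and the target of an arrow with good source is good. The two arrows pointing left induce equivalences. For the blowup this follows from Lemma \ref{lem:blowup}, because $B$ misses the center. For the Segre embedding it follows from Lemma \ref{lem:pushforward}(c). So $\PP(V)$ is good. This finishes the proof for $\smproj_S$, where all morphisms are projective.

\textbf{Complete varieties.} For $\Sm=\smcomp_k$, choose $X\to H\leftarrow H'$ as in Proposition \ref{prop:chow}. By Lemma \ref{lem:pushforward}(c) we may replace $X$ by $H\times Y$. By noetherian induction, $A$ is a finite union of subschemes on which the map to $H$ lifts to $H'$. So we may assume that it lifts on all of $A$. We get re-embeddings
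$$(H'\times Y,A)\to(H\times Y,A)\to(Y,B).$$
The composite is projective, so it induces an equivalence. Hence the second map induces a conservative functor.
\end{proof}

\section{Reducing to smooth proper schemes}\label{sect:reducing}

We now assemble the categories $F(X,A)$ into a local six-functor formalism. Until Subsection \ref{subsect:converse}, $\Sm$ is as in Section \ref{sect:subschemes}.

\subsection{Extending to embeddable schemes}

Let $\emb\subseteq\sch_S$ be the full subcategory of schemes that admit an immersion into an object of $\Sm$. It is closed under finite limits and subschemes. Let $q:\pair\to\emb$ be the functor $(X,A)\mapsto A$.

\begin{lem}\label{lem:localization}
The functor $q^*:\Fun(\emb^\op,\calg)\to\Fun(\pair^\op,\calg)$ is fully faithful. Its image consists of the functors that invert re-embeddings.
\end{lem}
\begin{proof}
The left adjoint $q_!$ evaluates at $A$ to a colimit over $(A/q)^\op$. Let $\pair_A\subseteq A/q$ be the full subcategory on which the structure map is an isomorphism. Fix an immersion $A\to X_0$ with $X_0$ in $\Sm$.

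Given an object $A\to B\subseteq Y$ of $A/q$, consider the category of objects of $\pair_A$ over it. These are the immersions $A\to X$ together with an extension $X\to Y$ of $A\to Y$. The natural maps
$$X\longleftarrow X\times X_0\longrightarrow Y\times X_0$$
connect the identity functor of this category to a constant functor, so it is weakly contractible. By Quillen's Theorem A, $\pair_A^\op$ is cofinal in $(A/q)^\op$. Taking $Y=B=S$ shows that $\pair_A$ is weakly contractible as well.

All morphisms in $\pair_A$ are re-embeddings. So the unit $G\to q^*q_!G$ is invertible whenever $G$ inverts re-embeddings. This applies to $G=q^*D$. Since $q$ is essentially surjective, a triangle identity shows that the counit is invertible too.
\end{proof}

\begin{prop}\label{prop:emb}
Restriction is an equivalence $\Loc(\emb)\simeq\BF(\Sm)$.
\end{prop}
\begin{proof}
Let $F$ be a blowup formalism. By Proposition \ref{prop:independence} and Lemma \ref{lem:localization}, there is a functor $D$ on $\emb$ with $D(A)\simeq F(X,A)$, naturally in the pair. It extends $F$. Given a proper morphism $A\to B$ and a morphism $B'\to B$, choose immersions $B\subseteq Y$, $A\subseteq X_0\times Y$ and $B'\subseteq Y_0\times Y$ over $Y$. Then (L1) follows from Lemma \ref{lem:pushforward}(a) and (b). For $Z$ closed in $X$ we have $F(X,A\cap Z)=e_ZF(X,A)$ and $F(X,A\setminus Z)=e_Z^\perp F(X,A)$, which gives (L2). So restriction is essentially surjective.

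Now let $D$ and $D'$ be in $\Loc(\emb)$, with restrictions $F$ and $F'$. By uniqueness in Proposition \ref{prop:support}, the algebras $e_Z$ of $F$ are those of $D$. By (\ref{eq:locally_closed}), $q^*D$ is therefore the functor $(X,A)\mapsto F(X,A)$. The functor $a:\pair\to\Sm$, $(X,A)\mapsto X$, is left adjoint to $X\mapsto(X,X)$. For spaces of natural transformations we obtain
\begin{equation}\label{eq:maps}
\Map(D,D')\simeq\Map(q^*D,q^*D')\longrightarrow\Map(a^*F,q^*D')\simeq\Map(F,F').
\end{equation}
The map $a^*F\to q^*D$ is objectwise an epimorphism, by (I2). So the middle arrow is an inclusion of components, whose image consists of the transformations that factor objectwise. In particular the image contains every $\alpha:F\to F'$ that preserves the $e_Z$.

If $\alpha$ commutes with direct images, then it preserves the $e_Z$, by Proposition \ref{prop:support}. Its extension is given by restricting $\alpha_X$ to $u_AF(X)$, so it commutes with all proper direct images by Lemma \ref{lem:pushforward}(a). Hence restriction is fully faithful.
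\end{proof}

\subsection{Extending to all schemes}

The last step combines Zariski descent with the usual d\'evissage by Chow's lemma; compare \cite[Section 2.3]{CD}.

\begin{prop}\label{prop:zariski}
Restriction is an equivalence $\Loc(\sch_S)\simeq\Loc(\emb)$.
\end{prop}
\begin{proof}
Objects of either category are Zariski sheaves. Indeed, if $X=U\cup U'$ with complements $Z$ and $Z'$, then $e_Z\otimes e_{Z'}=0$. So $\one$ is the pushout of $e_Z^\perp\leftarrow e_Z^\perp\otimes e_{Z'}^\perp\to e_{Z'}^\perp$, and the pushout of the extensions by zero is an inverse to $D(X)\to D(U)\times_{D(U\cap U')}D(U')$.

Every object of $\sch_S$ has a finite open cover by subschemes of projective spaces. These and their intersections lie in $\emb$. By the comparison lemma \cite[Lemma C.3]{Hoy}, Zariski sheaves on $\sch_S$ and on $\emb$ are equivalent. It remains to show that a sheaf $D$ on $\sch_S$, or a morphism of such sheaves, is in $\Loc(\sch_S)$ if its restriction is in $\Loc(\emb)$.

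\textbf{Projective morphisms.} Let $p:Y\to X$ be projective. Cover $X$ by finitely many open subsets in $\emb$, and let $U_I$ be their intersections. Then the $p^{-1}(U_I)$ are in $\emb$, and $p^*$ is the limit of the functors $D(U_I)\to D(p^{-1}(U_I))$. Their right adjoints commute with the transition functors, by base change. Hence $p_*$ is computed on each $U_I$ separately \cite[Corollary 4.7.4.18]{HA}. So (L1) for $p$, and compatibility of morphisms with $p_*$, can be checked in $\emb$, where they hold. This applies in particular to closed immersions. Condition (L2) follows, since
$$D(X\setminus Z)\simeq\lim_I D(U_I\setminus Z)\simeq\lim_I e_Z^\perp D(U_I)\simeq e_Z^\perp D(X).$$

\textbf{Proper morphisms.} Let $p:Y\to X$ be proper. There are closed subschemes $Y=Y_0\supseteq\dots\supseteq Y_m=\emptyset$ and morphisms $g_i:Y'_i\to Y$, such that $g_i$ and $pg_i$ are projective and $g_i$ is an isomorphism over $Y_i\setminus Y_{i+1}$. For noetherian schemes this follows from Chow's lemma and noetherian induction. In general $p$ is a base change of a proper morphism of noetherian schemes.

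Put $u_i=e_{Y_i}\otimes e_{Y_{i+1}}^\perp$. Every $M$ in $D(Y)$ has a natural finite filtration with graded pieces $u_i\otimes M$. Base change and the projection formula for $g_i$ give
$$u_i\otimes M\simeq g_{i*}g_i^*(u_i\otimes M).$$
So $p_*$ is a finite extension of the colimit-preserving functors $(pg_i)_*g_i^*(u_i\otimes-)$. The base change map and the projection map for $p$, and the map comparing $p_*$ with a morphism of sheaves, are invertible on all objects $g_{i*}N$, because the corresponding maps for $g_i$ and $pg_i$ are invertible. By the filtration, they are invertible on all objects.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be a field, and $S$ a qcqs scheme with the resolution property. Then restriction induces equivalences
$$\sixff_k\simeq\BF(\smcomp_k)\qquad\text{and}\qquad\sixff_S\simeq\BF(\smproj_S).$$
\end{thm}
\begin{proof}
This follows from Subsection \ref{subsect:local} and Propositions \ref{prop:emb} and \ref{prop:zariski}.
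\end{proof}

We translate this into the terms of \cite{Kui}. By \cite[Theorem 2.4.3.18]{HA}, a lax symmetric monoidal functor $\smcomp_k^\op\to\mathrm{PrSt}_\infty$ is the same as a functor $F:\smcomp_k^\op\to\calg$. Besides (B4), the conditions imposed in \cite{Kui} are the following.
\begin{enumerate}[label=(K\arabic*)]
\item Every $f_*$ has a right adjoint.
\item Let $f_j:Y_j\to V_j$ and $g_j:Z\to V_j$ be finitely many morphisms in $\smcomp_k$, such that the fiber product $Z\times_{\prod V_j}\prod Y_j$ in $\var_k$ is smooth, with projections $f'$ and $g'_j$. Then the natural map $\bigotimes_j g_j^*f_{j*}M_j\to f'_*\bigotimes_j g_j'^*M_j$ is invertible.
\end{enumerate}

\begin{cor}\label{cor:kuijper}
Over any field, $\sixff_k$ is equivalent to the $\infty$-category of lax symmetric monoidal functors $\smcomp_k^\op\to\mathrm{PrSt}_\infty$ that satisfy (K1), (K2) and (B4), and of transformations that commute with direct images.
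\end{cor}
\begin{proof}
Condition (K1) says that the $f_*$ preserve colimits. The projection formula and (B2) are special cases of (K2). So is (B3), since $Z=Z\times_XZ$ for a closed immersion. Conversely, a blowup formalism extends by Theorem \ref{thm:main}, and (L1) implies (K2).
\end{proof}

\begin{cor}\label{cor:products}
Let $S$ be affine, and $\Sm_0\subseteq\sch_S$ the full subcategory of finite products of projective spaces $\PP^n_S$. Restriction embeds $\sixff_S$ fully faithfully into the $\infty$-category of functors $\Sm_0^\op\to\calg$ and transformations that commute with direct images.
\end{cor}
\begin{proof}
The categories $\Sm_0$ and $\smproj_S$ give the same category $\emb$. Lemma \ref{lem:localization} and (\ref{eq:maps}) use only closure under finite products, so they hold for $\Sm_0$. By the proof of Proposition \ref{prop:emb}, it suffices to show that a transformation commuting with direct images preserves all $e_Z$. It does so for the hyperplanes $\PP^{n-1}\subseteq\PP^n$. Every closed subset of $X\in\Sm_0$ is a finite intersection of zero loci of sections of globally generated line bundles, and each of these is the preimage of such a hyperplane under a morphism $X\to\PP^n$.
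\end{proof}

\subsection{Necessity of the resolution property}\label{subsect:converse}

In this subsection $S$ is any qcqs scheme.

\begin{thm}\label{thm:converse}
If $\sixff_S\to\BF(\smproj_S)$ is an equivalence, then $S$ has the resolution property.
\end{thm}

If the resolution property fails, we will find a specialization that exists for all smooth projective $S$-schemes but not in $S$ itself. By a \textit{zero locus} we mean the zero set of a section of a vector bundle on $S$. Zero loci are closed under finite unions and intersections.

\begin{lem}\label{lem:points}
Suppose that $S$ does not have the resolution property. Then there are a closed subset $Z\subseteq S$ and points $x\in Z$ and $y\notin Z$, such that every zero locus containing $x$ contains $y$.
\end{lem}
\begin{proof}
Suppose not, and let $Z$ be closed. Since $S\setminus Z$ is quasi-compact, every point of $Z$ lies in a zero locus contained in $Z$. By compactness of the constructible topology, $Z$ is a zero locus.

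So every affine open $j:U\to S$ is the nonvanishing locus of a section $s$ of a vector bundle $V$. Let $M$ be quasi-coherent. The kernel and cokernel of $M\to j_*j^*M$ vanish on $U$, so they are killed by the colimit of the functors $-\otimes V^{\otimes n}$ along $s$. Global sections commute with this colimit. Hence for $m\in M(U)$, the section $m\otimes s^{\otimes n}$ extends to $S$ for large $n$. This gives a map $(V^\vee)^{\otimes n}\to M$ whose image over $U$ contains $m$. If $M$ is of finite type, a finite sum of such maps is surjective. So $S$ has the resolution property.
\end{proof}

\begin{lem}\label{lem:specialization}
Suppose that every zero locus containing $x$ contains $y$, and let $K=\kappa(x)$. Then there are a field extension $L$ of $\kappa(y)$ and maps $\mathrm{sp}:X(K)\to X(L)$, natural in $X\in\smproj_S$.
\end{lem}
\begin{proof}
Let $W$ be the limit in $\sch_S$ of a finite diagram in $\smproj_S$. We claim that its image in $S$ is a zero locus. Writing $W$ as an equalizer, we see that it is the intersection of two graphs, and so of two $S$-flat closed subschemes of some $\PP(V)$. By Subsection \ref{subsect:BF}, it is cut out by a map of vector bundles $G\to\Sym^nV^\vee$. A fiber of $W$ is empty if and only if
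$$G\otimes\Sym^{N-n}V^\vee\to\Sym^NV^\vee$$
is surjective at that point for all large $N$. The complement of the image is quasi-compact by Chevalley's theorem, so one $N$ works everywhere. The maximal minors of this map then cut out the image.

Now let $\Phi$ run over the finite subdiagrams of the category of $K$-pointed objects of $\smproj_S$. The limit $W_\Phi$ has a $K$-point. By the claim, it has a point $w_\Phi$ over an algebraic closure $\Omega$ of $\kappa(y)$. Choose an ultrafilter containing all the sets $\{\Phi:\Phi\supseteq\Phi_0\}$, and let $L$ be the corresponding ultrapower of $\Omega$. Then $X(L)$ is the ultrapower of $X(\Omega)$. We let $\mathrm{sp}(a)$ be the class of the components of the $w_\Phi$ at $(X,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that the resolution property fails, and take $Z$, $x$, $y$, $K$ and $L$ as in the two lemmas. Let $\lambda$ be an uncountable regular cardinal larger than $|K|$ and $|L|$, and $\E$ the opposite of the $\infty$-category of $\lambda$-compact spectra. This is an essentially small stable symmetric monoidal $\infty$-category with $\lambda$-small products, and its tensor product preserves them in each variable. The functor
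$$D_K(X)=\Ind\Fun(X(K),\E)$$
is a local six-functor formalism, with direct images induced by products over the fibers. We define $D_L$ in the same way.

For $X$ in $\smproj_S$, order the set $\Pi_X=X(L)\sqcup X(K)$ by the relations $\mathrm{sp}(a)<a$, and put $F(X)=\Ind\Fun(\Pi_X,\E)$. Each $a\in X(K)$ lies above exactly one element of $X(L)$, so right Kan extensions are again products over the fibers. This gives (B1)--(B3). For a closed immersion $C\to X$ in $\smproj_S$, the subset $\Pi_C$ is downward closed, so $e_C^\perp F(X)=\Ind\Fun(\Pi_X\setminus \Pi_C,\E)$. The blowup of $C$ induces an isomorphism of posets $\Pi_{\tilde X}\setminus \Pi_E\to \Pi_X\setminus \Pi_C$. By Lemma \ref{lem:blowup}, $F$ is a blowup formalism.

Restriction to $X(K)$ and to $X(L)$ gives morphisms of blowup formalisms $\alpha_K:F\to D_K$ and $\alpha_L:F\to D_L$. Since $\Pi_S$ is a single arrow, there is a natural transformation $\alpha_L\to\alpha_K$ of functors $F(S)\to\Ind\E$, which is invertible on $\one$.

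Assume that $\sixff_S\to\BF(\smproj_S)$ is an equivalence. Then $F$ extends to a local six-functor formalism, and $\alpha_K$ and $\alpha_L$ extend to morphisms. So there is a map $\one\to e_Z$ in $F(S)$ which $\alpha_K$ inverts, as $x\in Z$, and with $\alpha_L(e_Z)=0$, as $y\notin Z$. By naturality, the equivalence $\alpha_L(\one)\to\alpha_K(\one)\to\alpha_K(e_Z)$ factors through $\alpha_L(e_Z)=0$. This is a contradiction.
\end{proof}

\begin{rmk}
Blowups of bounded dimension do not suffice in (B4). For $N\ge2$ and a suitably large $\E$ as above, consider the functor $X\mapsto\Ind\Fun(\mathrm{Hom}_k(\PP^N,X),\E)$ on $\smcomp_k$. It satisfies (B1)--(B3). It agrees with $D_k$ in dimensions less than $N$, because there all morphisms from $\PP^N$ are constant. But it fails descent for the blowup of a point in $\PP^N$, since the identity of $\PP^N$ lifts neither to the blowup nor to the center.
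\end{rmk}

\end{document}
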